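# A locally matricial counterexample to Naimark's problem in ZFC

Claude

*Autonomous unpublished manuscript*

*We prove in ZFC that there is a simple unital $C^\ast$-algebra which has exactly one irreducible representation, up to unitary equivalence, and in which every separable subalgebra lies in a copy of the CAR algebra. This algebra is nuclear, all of its automorphisms are inner, and it is not isomorphic to its opposite. The CAR algebra may be replaced by any classifiable $C^\ast$-algebra of real rank zero, and the number of irreducible representations may be any nonzero cardinal below the continuum.*

Up to unitary equivalence, the algebra of compact operators on a Hilbert space has just one irreducible representation (irrep). Naimark [14] asked whether any other $C^\ast$-algebra shares this property. One that does is called a *counterexample to Naimark's problem*. Rosenberg [19] proved that the irrep of a counterexample cannot act on a separable space. By Glimm's theorem [10], a simple separable $C^\ast$-algebra has either one irrep or $\mathfrak c=2^{\aleph_0}$ of them.

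The first counterexample was built by Akemann and Weaver [1] from Jensen's principle $\diamondsuit$. Their method turned out to give a good deal of control over the result. Still assuming $\diamondsuit$, Farah and Hirshberg [8] obtained simple nuclear algebras with any prescribed countable number of irreps, no outer automorphisms, and no isomorphism with the opposite algebra. These can be inductive limits of copies of the CAR algebra or of $\mathcal O_2$. They asked whether ZFC alone yields a simple nuclear algebra not isomorphic to its opposite. Vaccaro [22], also under $\diamondsuit$, realized every metrizable Choquet simplex as the trace space of a counterexample. Calderón and Farah [5] produced counterexamples from the continuum hypothesis (CH) together with a weak form of $\diamondsuit$.

In 2026 Tanaka [20] found a counterexample in ZFC. It has a unique trace, has density $\mathfrak c$, and acts faithfully on a separable Hilbert space. A second ZFC construction, by reduced HNN extensions, is given in [15]. The main theorems of these two papers do not address nuclearity, local structure or automorphisms. Nuclearity alone is not hard to add, since the argument of Lemma 2 below applies to Tanaka's algebra. But that algebra is not locally approximable by matrix algebras. Its added unitaries have nonzero Fredholm index on summands of the atomic representation, so its $K_1$ group is nonzero.

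Here we obtain the finer structure in ZFC. Call a $C^\ast$-algebra *classifiable* if it is unital, simple, separable, nuclear, absorbs the Jiang–Su algebra $\mathcal Z$, and satisfies the UCT. Given a classifiable $A$ of real rank zero and a cardinal $1\le\kappa<\mathfrak c$, we construct a directed union of copies of $A$ with exactly $\kappa$ irreps, no outer automorphisms and no antiautomorphisms (Theorem 8). This answers the question of Farah and Hirshberg just mentioned. It also gives ZFC counterexamples to Naimark's problem that are locally matricial, or purely infinite, or have any given metrizable simplex of traces. Our algebras are nonseparable, so the separable case of the question about opposites is untouched.

The construction is a recursion of length $\mathfrak c$. Its basic move, taken from Tanaka, *joins* two pure states. One matches the successive differences of two decreasing sequences of projections and adjoins the sum of the matching partial isometries. This reverses Putnam's orbit breaking [16]. Two irreps merge and no new ones appear, which is why no guessing principle is needed.

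Two obstacles remain. Joining changes $K$-theory, and it leaves unwanted automorphisms unaccounted for. One new move deals with both. Before each join we *split* a third pure state in two by adjoining a projection, and we make the join depend on this projection in such a way that the two changes in $K$-theory cancel. We are free to choose which state to split. As in [8], a state with two extensions can never be carried to a state with only one, so this choice can be used to destroy a given automorphism. To pass between the nonseparable stages and their separable subalgebras we use sets of stages closed under dependency, a device found in [15].

## 1. Splitting and joining pure states

All inclusions and representations are unital, and extensions of states are understood to be states. See [4] for standard facts. In Sections 1 and 2, $C$ is a simple, unital, infinite dimensional $C^\ast$-algebra, not necessarily separable. Every nonzero corner of $C$ then contains arbitrarily many orthogonal nonzero positive elements. We write $(\pi_f,H_f,\xi_f)$ for the GNS triple of a state $f$, and $\precsim$ for Cuntz subequivalence.

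A unique extension of a pure state is pure. Equivalent pure states are conjugate by a unitary. So if one of them extends uniquely to a larger algebra then so does the other, and the extensions are equivalent.

A *flag* for a state $f$ is a decreasing sequence of projections $(p_n)_{n\ge1}$ such that $f$ is the only state equal to $1$ on every $p_n$. Such a state is pure. In any representation, $p_\infty$ denotes the strong limit of the images of the $p_n$. The unit vectors in its range are exactly those with vector state $f$. Thus $p_\infty$ is the projection onto $\mathbf C\xi_f$ in $\pi_f$, vanishes in any representation not containing $\pi_f$, and is minimal in $C^{\ast\ast}$.

Subsequences of a flag are flags, and so are sequences of projections with $p_{n+1}\le p_n'\le p_n$. A flag remains a flag in any larger algebra to which $f$ extends uniquely. If a flag for $f$ lies in a subalgebra, it is a flag for the restriction of $f$, and $f$ is the unique extension of that restriction.

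**Lemma 1.** *Let $(p_n)$ be a flag for a state $f$ on $C$, and let $a\in C$.*

*(a) $\|p_nap_n-f(a)p_n\|\to0$. If $(q_n)$ is a flag for a state inequivalent to $f$, then $\|p_naq_n\|\to0$.*

*(b) If $a$ is positive and nonzero, then $p_n\precsim a$ for all large $n$.*

*(c) If $C$ is separable and has real rank zero, every pure state has a strictly decreasing flag.*

*Proof.* (a) For self-adjoint $a$, choose states $\varphi_n$ with $\varphi_n(p_n)=1$ and $|\varphi_n(a)-f(a)|=\|p_nap_n-f(a)p_n\|$. Every weak\* cluster point of $(\varphi_n)$ is $f$, which gives the first assertion. The second then follows from [1, Lemma 1].

(b) Since $\pi_f$ is faithful, there is $b$ with $f(b^\ast ab)=1$. By (a), $\|p_nb^\ast abp_n-p_n\|<1$ for large $n$.

(c) A pure state $h$ is the only state vanishing on the hereditary subalgebra $\{a:h(a^\ast a)=h(aa^\ast)=0\}$. This subalgebra has an increasing sequence of projections as an approximate unit, and their complements form a flag for $h$. The flag is not eventually constant, because $C$ has no minimal projection. Pass to a subsequence. ∎

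We now define two ways of enlarging $C$.

*Splitting.* Let $(e_n)$ be a flag for $x$, and let $d_n\le e_n-e_{n+1}$ be projections different from $0$ and from $e_n-e_{n+1}$. Let $D$ be the universal unital $C^\ast$-algebra generated by $C$ and an element $r$ such that, for every $n$,
$$r-\sum_{j<n}d_j\ \text{ is a projection dominated by } e_n. \tag{S$_n$}$$

*Joining.* Let $(p_n)$ and $(q_n)$ be flags for inequivalent states $f$ and $g$, and let $v_n\in C$ be partial isometries from $p_n-p_{n+1}$ onto $q_n-q_{n+1}$. Let $D$ be the universal unital $C^\ast$-algebra generated by $C$ and an element $v$ such that, for every $n$,
$$v-\sum_{j<n}v_j\ \text{ is a partial isometry from } p_n \text{ onto } q_n. \tag{J$_n$}$$

To treat the two cases together, put $t=v$ and $t_n=v_n$ when joining. When splitting, put $t=r$, $t_n=d_n$, $f=g=x$ and $p_n=q_n=e_n$. In both cases
$$tp_n=q_nt,\qquad t(1-p_n)=(1-q_n)t=\sum_{j<n}t_j\in C. \tag{1}$$
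Taking strong limits shows that the extensions of a representation $\pi$ of $C$ to $D$, on the same space, are given by
$$\pi(t)=\sum_n\pi(t_n)+W. \tag{2}$$
The series and its adjoint converge strongly. When splitting, $W$ is an arbitrary subprojection of $e_\infty$. When joining, it is an arbitrary partial isometry from $p_\infty$ onto $q_\infty$. In particular $\pi_f\oplus\pi_g$ extends, so $D\ne0$ and the simple algebra $C$ embeds in $D$.

**Lemma 2.** *Let $D$ be obtained from $C$ by splitting or joining.*

*(a) A representation of $C$ containing neither $\pi_f$ nor $\pi_g$ extends uniquely to $D$ on the same space, and the extension generates the same von Neumann algebra. A pure state $h$ inequivalent to $f$ and $g$ extends uniquely to $D$, and the GNS representation of the extension restricts to $\pi_h$.*

*(b) When splitting, $((1-r)e_n)$ and $(re_n)$ are flags for two extensions $x^0$ and $x^1$ of $x$, whose GNS representations restrict to $\pi_x$. When joining, $f$ and $g$ extend uniquely, the extensions are equivalent, and their GNS representation restricts to $\pi_f\oplus\pi_g$.*

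*(c) $D$ is simple, and it is nuclear if $C$ is. Restriction is a bijection from the tracial states of $D$ onto those of $C$.*

*Proof.* (a) In the first assertion $p_\infty=q_\infty=0$, so $W=0$ in (2). For the second, let $\pi$ be a representation of $D$ and $\xi$ a vector whose state on $C$ is $h$. The subspace $\overline{\pi(C)\xi}$ reduces $\pi(C)''$. It is annihilated by $p_\infty$ and $q_\infty$, hence by $W$ and $W^\ast$. So it reduces $\pi(D)$ and carries the unique extension of $\pi_h$.

(b) Let $\pi$ be a representation of $D$. When splitting, $\pi(re_n)\to W$ and $\pi((1-r)e_n)\to e_\infty-W$ strongly. Take a unit vector $\xi$ in the range of either limit. On $\overline{\pi(C)\xi}\cong H_x$ the projection $e_\infty$ has range $\mathbf C\xi$, so $W=We_\infty$ acts there as this rank one projection or as $0$, respectively. By (2) the subspace reduces $\pi(D)$, and the state of $\xi$ on $D$ is determined. Both possibilities occur, by (2) applied to $\pi_x$.

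When joining, let $\xi$ be a unit vector in the range of $p_\infty$, and put $\eta=W\xi$. The subspaces $\overline{\pi(C)\xi}\cong H_f$ and $\overline{\pi(C)\eta}\cong H_g$ are orthogonal, since $f$ and $g$ are inequivalent. On their sum, $p_\infty$ and $q_\infty$ project onto $\mathbf C\xi$ and $\mathbf C\eta$. So the sum is invariant under $W$ and $W^\ast$, and $W$ acts on it as the rank one operator taking $\xi$ to $\eta$. This determines the states of $\xi$ and $\eta$ on $D$. Every unit vector in the range of $q_\infty$ arises as such an $\eta$. The subrepresentation is irreducible because $W$ links its two inequivalent $C$-summands.

(c) For a representation $\pi$ of $D$, let $z$ be the central support of $p_\infty\vee q_\infty$ in $\pi(C)''$. Since $W=zWz$, formula (2) shows that $z$ is central in $\pi(D)''$ and
$$(1-z)\pi(D)''=(1-z)\pi(C)''. \tag{3}$$
If $\pi$ is irreducible, then either $z=0$ and $\pi$ is irreducible on $C$, or $z=1$ and $\pi$ is one of the representations in (b). Hence every irrep of $D$ is the GNS representation of $x^0$, of $x^1$, or of the unique extension of a pure state of $C$.

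Let $I$ be a proper ideal of $D$. Then $C$ embeds in $D/I$, so each pure state of $C$ has an extension vanishing on $I$. The projections in the flags for $x^0$ and $x^1$ dominate nonzero projections of $C$, so they are nonzero in $D/I$. Some state of $D/I$ therefore equals $1$ along each of these flags, and so $x^0$ and $x^1$ vanish on $I$. Thus every irrep of $D$ kills $I$, and $I=0$.

Now take $\pi$ to be the universal representation. By (b), $z$ is the central support in $D^{\ast\ast}$ of two minimal projections, so $zD^{\ast\ast}$ is of type I. If $C$ is nuclear then $(1-z)D^{\ast\ast}$ is injective by (3). So $D^{\ast\ast}$ is injective and $D$ is nuclear.

Finally, let $\tau$ be a tracial state on $C$ or on $D$. Lemma 1(b) gives $\tau(p_n)\to0$ and $\tau(q_n)\to0$, so $p_\infty=q_\infty=0$ in $\pi_\tau$. By (a), a trace on $C$ extends to a trace on $D$. Also by (a), a trace on $D$ is normal on $\pi_\tau(D)''=\pi_\tau(C)''$, and so it is determined by its restriction. ∎

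The next proof is modelled on the use of centrally large subalgebras in [2].

**Lemma 3.** *If $C$ is separable, nuclear and $\mathcal Z$-stable, then so is $D$.*

*Proof.* By Lemma 2, $D$ is simple, separable, unital and nuclear. By [12, Theorem 4.1], such an algebra is $\mathcal Z$-stable provided the following holds: for every $m$ and every nonzero positive $a\in D$, there are completely positive order zero contractions $\varphi:M_m\to D$ with $1-\varphi(1)\precsim a$ which almost commute with any given finite set. It suffices to treat sets $F\cup\{t\}$ with $F\subset C$ finite. Fix $\epsilon>0$.

Apply Lemma 1(b) in $D$ to the flag $(p_n)$ when joining, and to $(re_n)$ when splitting. Since $re_n\ge d_n$, in both cases we get a nonzero projection $e\in C$ with $e\precsim a$.

Let $\sigma=\pi_f\oplus\pi_g$ and $\mathcal K=\mathcal K(H_f)\oplus\mathcal K(H_g)$. When splitting, use the single summand $\pi_x$. Let $P$ and $Q$ be the classes of $(p_n)$ and $(q_n)$ in $C_\infty=\ell^\infty(C)/c_0(C)\subset D_\infty$. By Lemma 1(a), the formulas
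$$\Phi(\sigma(b)p_\infty\sigma(c))=bPc,\qquad \Phi(\sigma(b)q_\infty\sigma(c))=bQc\qquad(b,c\in C)$$
define a $\ast$-homomorphism $\Phi:\mathcal K\to C_\infty$, which is also a $C$-bimodule map. Put $T=\sum\sigma(t_n)\in\sigma(C)''$. For $K\in\mathcal K$, (1) gives
$$t\Phi(K)=\Phi\Big(\sum_{j<n}\sigma(t_j)K\Big)+t\Phi(\sigma(p_n)K).$$
As $K$ is compact, we may let $n\to\infty$ in norm. Doing the same on the other side, we get
$$t\Phi(K)=\Phi(TK)+t\Phi(p_\infty K),\qquad \Phi(K)t=\Phi(KT)+\Phi(Kq_\infty)t.$$

The ideal $\mathcal K$ of $\sigma(C)''$ has a quasicentral approximate unit made of convex combinations of finite rank projections dominating $p_\infty$ and $q_\infty$. Take a member $K$ of it whose commutators with $T$ and with $\sigma(F)$ have norm less than $\epsilon$. Since $tP=Qt$, we have $[t,\Phi(K)]=\Phi([T,K])$. Since $P\Phi(K)=P$, we have
$$t(1-\Phi(K))=t(1-P)(1-\Phi(K))\in C_\infty.$$

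Let $N$ be the rank of $K$. By Kadison transitivity, $\Phi(K)$ is a sum of $N$ elements of the form $bPb^\ast$ or $bQb^\ast$. So it lifts to a sequence of positive contractions whose $n$th term is Cuntz below a direct sum of $N$ projections, each equal to $p_n$ or $q_n$. Choose $N+1$ orthogonal nonzero positive elements of $eCe$, call one of them $a_0$, and apply Lemma 1(b) to the others. A late term $k$ of the lifted sequence then satisfies, for some $c\in C$,
$$\|[k,b]\|<\epsilon\ \ (b\in F\cup\{t\}),\qquad \|t(1-k)-c\|<\epsilon,\qquad k\oplus a_0\precsim e. \tag{4}$$

Since $C\cong C\otimes\mathcal Z^{\otimes\infty}$, we can write $C=C'\otimes\mathcal Z$ with $F\cup\{c,k\}$ as close to $C'\otimes1$ as we wish. Replace $k$ by $(k'-\delta)_+$, where $k'\in C'\otimes 1$ is a positive contraction with $\|k-k'\|<\delta$ and $\delta$ is small. This preserves (4). So we may assume that $k\in C'\otimes1$, and that $F\cup\{c\}$ commutes with the unit ball of $1\otimes\mathcal Z$ to within $\epsilon$.

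Choose $l$ with $[1]\le l[a_0]$ in the Cuntz semigroup of $C$, and let $m'>l$ be a multiple of $m$. There is an order zero contraction $\psi:M_{m'}\to1\otimes\mathcal Z$ with $1-\psi(1)\precsim\psi(e_{11})$ [18, Proposition 5.1]. Then $m'[1-\psi(1)]\le l[a_0]$. The Cuntz semigroup of $C$ is almost unperforated [17], so $1-\psi(1)\precsim a_0$.

Define $\varphi(y)=(1-k)\psi(y)$ for $y$ in a unital copy of $M_m$ in $M_{m'}$. This is an order zero contraction, and
$$1-\varphi(1)\le k+(1-\psi(1))\precsim k\oplus a_0\precsim a.$$
For $\|y\|\le1$, the element $\varphi(y)$ commutes with $F$ to within $2\epsilon$. Moreover
$$t\varphi(y)\approx c\psi(y)\approx\psi(y)c\approx\psi(y)t(1-k)\approx\varphi(y)t,$$
with error at most $\epsilon$ at each step. ∎

## 2. Joining pure states without changing K-theory

Let $f,g,x$ be mutually inequivalent pure states on $C$. A *scheme* for $(f,g,x)$ consists of flags $(p_n),(q_n),(e_n)$ for these three states, projections $d_n$ as in the definition of splitting, and partial isometries $w_n,c_n,u_n\in C$ such that
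$$\begin{aligned}
w_n^\ast w_n&=e_n, & s_n:=w_nw_n^\ast&\le q_n-q_{n+1},\\
c_n^\ast c_n&=p_n-p_{n+1}, & c_nc_n^\ast&=q_n-q_{n+1}-w_nd_nw_n^\ast,\\
u_n^\ast u_n&=p_n, & q_n-s_n&\lneq u_nu_n^\ast\lneq q_n.
\end{aligned}$$

We use the theorem of Kishimoto, Ozawa and Sakai [13]: any two pure states on a simple separable $C^\ast$-algebra are related by an approximately inner automorphism.

**Lemma 4.** *If $C$ is separable and has real rank zero, then any three mutually inequivalent pure states admit a scheme.*

*Proof.* Take strictly decreasing flags $(q_n)$ for $g$ and $(e_n)$ for $x$. By Lemma 1(b), after passing to a subsequence of $(e_n)$ we have $e_n\precsim q_n-q_{n+1}$. This provides the $w_n$.

Take a further subsequence $(e_n')$ with $e'_n\precsim e_n-e_{n+1}$, say $y_n^\ast y_n=e_n'$ and $b_n:=y_ny_n^\ast\le e_n-e_{n+1}$. Put $d_n=y_n(e_n'-e_{n+1}')y_n^\ast$. Then $0\ne d_n\lneq b_n$, and $b_n-d_n$ is equivalent to $b_{n+1}$.

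The projections $\tilde q_n=q_n-w_nb_nw_n^\ast$ form a flag for $g$, and $q_n-s_n\lneq\tilde q_n\lneq q_n$. Also
$$\tilde q_n-\tilde q_{n+1}=(q_n-q_{n+1}-w_nb_nw_n^\ast)+w_{n+1}b_{n+1}w_{n+1}^\ast,$$
which is equivalent to $q_n-q_{n+1}-w_nd_nw_n^\ast$. Let $\omega$ be approximately inner with $f\circ\omega=g$, and put $p_n=\omega(\tilde q_n)$. This is a flag for $f$. Since $\omega$ takes each projection to an equivalent one, the required $c_n$ and $u_n$ exist. ∎

Given a scheme, first split $x$ by adjoining $r$. By Lemma 2, the resulting algebra is simple, and $f$ and $g$ extend to it uniquely and remain inequivalent. In this algebra put
$$q_n'=q_n-w_nrw_n^\ast,\qquad v_n=\big(q_n'-q_{n+1}+w_{n+1}rw_n^\ast\big)c_n. \tag{5}$$
Since $q_{n+1}\le q'_n\le q_n$, the $q_n'$ form a flag for the extension of $g$.

The element $w_{n+1}rw_n^\ast$ is a partial isometry from $w_nre_{n+1}w_n^\ast$ onto $q_{n+1}-q'_{n+1}$. Both of these projections are orthogonal to the projection $q_n'-q_{n+1}$. As $re_n-re_{n+1}=d_n$, the bracket in (5) is a partial isometry from $c_nc_n^\ast$ onto $q_n'-q'_{n+1}$. Hence $v_n$ is a partial isometry from $p_n-p_{n+1}$ onto $q_n'-q_{n+1}'$.

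We may therefore join $f$ and $g$ along the flags $(p_n)$ and $(q_n')$. We say that the resulting algebra $D=C^\ast(C,r,v)$ is obtained from $C$ by *surgery at $(f,g,x)$*.

The classification theorem, the work of many authors, says that classifiable algebras are determined by $K$-theory, the class of the unit, and the tracial states with their pairing with $K_0$; see [6, Theorem A]. In particular, if a unital inclusion of classifiable algebras induces isomorphisms on $K_0$, on $K_1$ and on tracial states, then the two algebras are isomorphic.

**Theorem 5.** *Let $D$ be obtained from $C$ by surgery at $(f,g,x)$. Then $D$ is simple, and the following hold.*

*(a) Every pure state $h$ of $C$ inequivalent to $x$ extends uniquely to $D$. The GNS representation of the extension restricts to $\pi_f\oplus\pi_g$ if $h$ is equivalent to $f$ or $g$, and to $\pi_h$ otherwise. The extensions of $f$ and $g$ are equivalent.*

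*(b) The sequences $((1-r)e_n)$ and $(re_n)$ are flags in $D$ for two extensions $x^0$ and $x^1$ of $x$.*

*(c) A representation of $C$ containing none of $\pi_f,\pi_g,\pi_x$ extends uniquely to $D$ on the same space, and the extension generates the same von Neumann algebra.*

*(d) If $C$ is classifiable, then so is $D$, and the inclusion induces isomorphisms on $K$-theory and tracial states.*

*Proof.* Simplicity and (a)–(c) follow from two applications of Lemma 2. By Lemmas 2 and 3, to prove (d) it is enough to show that the inclusion $C\to D$ is a $KK$-equivalence.

Let $E_n$ be the universal unital $C^\ast$-algebra generated by $C$, $r$ and $v$ subject only to (S$_n$) and (J$_n$). Here (J$_n$) is read with $q_n'$ in place of $q_n$, and $q_n'$ and the $v_j$ are given by (5). These two relations imply the corresponding ones for smaller indices, so $D=\varinjlim E_n$.

The element $u=v-\sum_{j<n}v_j$ of $E_n$ satisfies
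$$u^\ast u=p_n,\qquad q_n-s_n\le uu^\ast\le q_n. \tag{6}$$
Conversely, from any $u$ satisfying (6) we recover
$$r=\sum_{j<n}d_j+w_n^\ast(q_n-uu^\ast)w_n,\qquad v=\sum_{j<n}v_j+u,$$
and these satisfy (S$_n$) and (J$_n$). Thus $E_n$ is the universal algebra generated by $C$ and an element $u$ satisfying (6).

We show that the inclusion $\iota:C\to E_n$ is a $KK$-equivalence, by a stable homotopy in the manner of Cuntz [7]. Fix $n$. Write $E,p,q,s$ for $E_n,p_n,q_n,s_n$, and put $o=q-s$ and $\bar u=u_n\in C$. Sending $u$ to $\bar u$ gives a homomorphism $\rho:E\to C$ with $\rho\iota=\mathrm{id}$.

Write $a^{(m)}$ for the direct sum of $m$ copies of $a$. Call $U\in M_m(E)$ a *solution* if $U^\ast U=p^{(m)}$ and $o^{(m)}\le UU^\ast\le q^{(m)}$. A solution determines a homomorphism $E\to M_m(E)$ taking $u$ to $U$ and each $a\in C$ to $a^{(m)}$. A norm continuous path of solutions determines a homotopy. We claim that, for some $l$, the solution $u\oplus\bar u^{(l)}$ is homotopic to a solution with entries in $C$.

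The projections $\delta=p-\bar u^\ast o\bar u$ and $\delta'=q-\bar u\bar u^\ast\le s$ are nonzero, by the last condition in the definition of a scheme. As $C$ is simple, every projection in a matrix algebra over $C$ is subequivalent to a direct sum of copies of $\delta$, and likewise for $\delta'$.

First choose $m$ and $a\in M_{m+1}(C)$ with $a^\ast a=o\oplus0$ and $aa^\ast\le0\oplus\delta^{(m)}$. Put $U=u\oplus\bar u^{(m)}$ and $b=u^\ast o\oplus0$. The partial isometries $a$ and $b$ have the same initial projection and have orthogonal ranges under $p^{(m+1)}$. So $\Sigma=1-(a-b)(a-b)^\ast$ is a self-adjoint unitary, and it is connected to $1$ through unitaries commuting with $p^{(m+1)}$. Hence $U$ is homotopic to the solution $V=U\Sigma$. We have $\Sigma b=a$, and $\Sigma$ fixes $0\oplus(\bar u^\ast o)^{(m)}$. Therefore
$$V^\ast o^{(m+1)}=a+\big(0\oplus(\bar u^\ast o)^{(m)}\big)\in M_{m+1}(C).$$

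Next write $V=V_1+V_2$, where $V_1=o^{(m+1)}V$ and $V_2=s^{(m+1)}V$. Both are partial isometries. We have just seen that $V_1$ has entries in $C$, and so does $V_2^\ast V_2=p^{(m+1)}-V_1^\ast V_1$. Choose $m'$ and $a'\in M_{m+1+m'}(C)$ with $a'^\ast a'=V_2^\ast V_2\oplus0$ and $a'a'^\ast\le0\oplus\delta'^{(m')}$. Then
$$\big(V_1\oplus\bar u^{(m')}\big)+\cos\vartheta\,(V_2\oplus0)+\sin\vartheta\,a',\qquad 0\le\vartheta\le\pi/2,$$
is a path of solutions from $V\oplus\bar u^{(m')}$ to a solution with entries in $C$. This proves the claim with $l=m+m'$.

It follows that $[\mathrm{id}_E]+l[\iota\rho]=[\iota\rho']$ in $KK(E,E)$, for some homomorphism $\rho':E\to M_{l+1}(C)$. So $[\iota]$ has a right inverse as well as a left inverse.

Each map $C\to E_n$ is thus also an equivalence in $E$-theory. Apply the Milnor $\varprojlim^1$ sequence for inductive limits in the first variable of $E$-theory [11, Chapter 7]. It shows that $C\to D$ induces a bijection of $E$-theory groups with coefficients in any separable algebra. Since $C$ and $D$ are nuclear, these groups are their $KK$-groups. Hence $C\to D$ is a $KK$-equivalence. ∎

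## 3. The counterexample

Fix a classifiable algebra $A$ of real rank zero. Let $L$ contain one pure state of $A$ from each equivalence class. By Glimm's theorem, $|L|=\mathfrak c$. If a state on a larger algebra restricts to a member of $L$, we call that member its *label*.

A *tower* is a nested transfinite sequence $(C_\beta)_{\beta\le\alpha}$ with the following properties.

- $C_0=A$, and at a limit ordinal $C_\beta$ is the closure of the union of its predecessors.
- $C_{\beta+1}$ is obtained from $C_\beta$ by surgery at three states $(f_\beta,g_\beta,x_\beta)$, each of which has a label.
- The label of $x_\beta$ differs from the labels of $f_\gamma$, $g_\gamma$ and $x_\gamma$ for all $\gamma<\beta$.

We say that the label of $x_\beta$ is *split* at stage $\beta$. All algebras in a tower are simple.

**Lemma 6.** *Let $(C_\beta)_{\beta\le\alpha}$ be a tower, and let $h\in L$.*

*(a) If $h$ is never split, it extends uniquely to $C_\alpha$. If it is split at stage $\beta$, then $x_\beta$ is its unique extension to $C_\beta$, and each of $x_\beta^0,x_\beta^1$ extends uniquely to $C_\alpha$. Call the states on $C_\alpha$ obtained in this way **marked**.*

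*(b) If $h$ is not the label of any $f_\beta$, $g_\beta$ or $x_\beta$, then the GNS representation of its extension restricts to $\pi_h$ on $A$.*

*(c) A representation of $A$ with no irreducible subrepresentation extends uniquely to $C_\alpha$ on the same space, and the extension generates the same von Neumann algebra.*

*(d) Every marked state has a flag, and every pure state of $C_\alpha$ is equivalent to a marked state.*

*(e) If $\alpha$ is countable, then $C_\alpha\cong A$, and the inclusion of $A$ induces isomorphisms on $K$-theory and tracial states.*

*Proof.* We prove (a)–(c) by induction on $\alpha$. All three pass to limit ordinals by density, so consider the step from $\alpha$ to $\alpha+1$.

By (a) and (b), $x_\alpha$ is the unique extension of its label, and its GNS representation is irreducible on $A$. So no pure state of $C_\alpha$ with a different label is equivalent to $x_\alpha$. Theorem 5(a) now gives (a). Similarly, if $h$ is as in (b), its extension to $C_\alpha$ is inequivalent to $f_\alpha$, $g_\alpha$ and $x_\alpha$, and Theorem 5(a) gives (b). A vector whose state has a label generates an irreducible subrepresentation of $A$. So a representation as in (c) has no vector state equal to $f_\alpha$, $g_\alpha$ or $x_\alpha$, and Theorem 5(c) gives (c).

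(d) Flags are supplied by Lemma 1(c) and Theorem 5(b), together with (a). Let $\pi$ be an irrep of $C_\alpha$. If its restriction to $A$ had no irreducible subrepresentation, then by (c) that restriction would itself be irreducible, which is absurd. So there is a unit vector $\xi$ whose state has a label $h$.

If $h$ is never split, this state is marked. Suppose $h$ is split at stage $\beta$, with flag $(e_n)$ and new projection $r$. Then $\xi$ has state $x_\beta$ on $C_\beta$, so $\xi$ lies in the range of $e_\infty$. One of $\pi(r)\xi$ and $\pi(1-r)\xi$ is nonzero. After normalization it has state $x^1_\beta$ or $x^0_\beta$ on $C_{\beta+1}$, so its state on $C_\alpha$ is marked.

(e) Use induction and Theorem 5(d). At limits, nuclearity, the UCT and $\mathcal Z$-stability [21] pass to countable inductive limits, and $K$-theory and tracial states are continuous. So $C_\alpha$ is classifiable and the inclusion has the stated properties. The classification theorem gives $C_\alpha\cong A$. ∎

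The next lemma is essentially [8, Lemma 2.4]. We include the argument because we need the states to be mutually inequivalent, which is not part of the statement there.

**Lemma 7.** *Let $\theta$ be an antiautomorphism or an outer automorphism of $A$. Then there are $\mathfrak c$ mutually inequivalent pure states $h$ such that $h\circ\theta$ is inequivalent to $h$.*

*Proof.* Let $u$ be a unitary. By results of Kishimoto and Hayashi [8, Lemma 2.2], $\inf\|bu\theta(b)\|=0$ as $b$ runs over the positive norm one elements of any nonzero hereditary subalgebra. By real rank zero, every nonzero projection therefore has a nonzero subprojection $e$ with $\|eu\theta(e)\|<1/2$.

Also, any two nonzero projections have nonzero subprojections $e,e'$ with $\|eue'\|<1/2$. To see this, take inequivalent pure states supported under the two projections, choose flags in the two corners, and apply Lemma 1(a).

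Let $(u_n)$ be a sequence of unitaries each tail of which is dense in the unitary group. Both inequalities above persist for smaller projections. So we can choose nonzero projections $e_s$, indexed by finite binary strings and decreasing along branches, such that
$$\|e_su_n\theta(e_s)\|<1/2,\qquad\|e_su_ne_{s'}\|<1/2$$
whenever $s\neq s'$ have length $n$. For each branch choose a pure state equal to $1$ on all projections along it.

If two pure states are equivalent, there is a unitary $u$ such that $\|eue'\|=1$ for all projections $e,e'$ on which they respectively equal $1$. Approximating $u$ by $u_n$ with $n$ large shows that the chosen states are mutually inequivalent. It also shows that each chosen $h$ is inequivalent to $h\circ\theta^{-1}$, and hence that $h\circ\theta$ is inequivalent to $h$. ∎

**Theorem 8.** *Let $A$ be a classifiable $C^\ast$-algebra of real rank zero, and let $\kappa$ be a cardinal with $1\le\kappa<\mathfrak c$. Then there is a simple unital $C^\ast$-algebra $B\supset A$ with the following properties.*

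*(a) $B$ has exactly $\kappa$ irreps up to unitary equivalence.*

*(b) Every separable subalgebra of $B$ lies in a unital subalgebra isomorphic to $A$. In particular, $B$ is nuclear. The inclusion $A\subset B$ induces isomorphisms on $K$-theory and tracial states.*

*(c) Every automorphism of $B$ is inner, and $B$ is not isomorphic to its opposite algebra.*

*(d) $B$ has density $\mathfrak c$ and acts faithfully on a separable Hilbert space. If $\kappa\ge2$, it has an irrep on a separable Hilbert space.*

*Proof.* Well-order $L$ in type $\mathfrak c$. Fix $L_0\subset L$ of cardinality $\kappa$, and fix $h_0\in L_0$. We build a tower $(B_\alpha)_{\alpha\le\mathfrak c}$ in which no member of $L_0$ is ever split. The unique extensions of the members of $L_0$ will be called *base states*.

Let $r_\alpha,v_\alpha$ be the generators adjoined at stage $\alpha$. For a set $T$ of stages put
$$B_T=C^\ast(A,\ r_\beta,v_\beta:\beta\in T).$$
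At each stage $\alpha$ we will choose a countable set $S_\alpha\subset\alpha$ such that the scheme used at that stage lies in $B_{S_\alpha}$. Call $T$ *closed* if $S_\beta\subset T$ for all $\beta\in T$. Each $S_\alpha$ will be closed. It follows that every separable subalgebra of $B_\alpha$ lies in $B_T$ for some countable closed $T\subset\alpha$.

Suppose the construction has been carried out below $\alpha$, and let $T\subset\alpha$ be closed. We claim that the algebras $B_{T\cap\beta}$ for $\beta\in T$, followed by $B_T$, form a tower. Let $\beta\in T$, and assume inductively that $B_{T\cap\beta}$ is simple. It contains the scheme of stage $\beta$. The restrictions of $f_\beta,g_\beta,x_\beta$ to it have the given flags and extend uniquely to $B_\beta$, so they are mutually inequivalent. Surgery on $B_{T\cap\beta}$ with this scheme is therefore defined. The result maps onto $B_{T\cap(\beta+1)}$ by universality, and the map is injective by simplicity. The conditions on labels are inherited, so the claim follows. In particular, Lemma 6(e) gives $B_T\cong A$ for countable closed $T$.

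There are $\mathfrak c$ countable subsets of $\mathfrak c$, each of them bounded, and a separable algebra has at most $\mathfrak c$ automorphisms and antiautomorphisms. By the usual bookkeeping we can thus assign at most one pair $(T,\theta)$ to each stage $\alpha$, with $T\subset\alpha$, so that every pair of the following kind is eventually assigned: $T$ is countable and closed, and $\theta$ is an antiautomorphism or an outer automorphism of $B_T$.

We now describe stage $\alpha$. Let $f_\alpha$ be the base state with label $h_0$. Among the marked states of $B_\alpha$ which are inequivalent to all base states, let $g_\alpha$ be one with least label. Such states exist by Lemma 6(b), since fewer than $\mathfrak c$ labels have been involved so far.

Call a label *used* if it belongs to $L_0$, is the label of some $g_\beta$ with $\beta\le\alpha$, or was split or reserved at an earlier stage. (Reservation is defined in the next paragraph.) Fewer than $\mathfrak c$ labels are used. If no pair is assigned to $\alpha$, let $h$ be any unused label.

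If $(T,\theta)$ is assigned to $\alpha$, apply Lemma 6 to the tower ending in $B_T$. Each label belongs to at most two marked states. So fewer than $\mathfrak c$ equivalence classes of pure states of $B_T$ contain a marked state with a used label. Composition with $\theta$ permutes the classes. By Lemmas 6(d) and 7, there are therefore inequivalent marked states $\varphi,\psi$ on $B_T$, with unused labels $h,h'$, such that $\varphi\circ\theta$ is equivalent to $\psi$. They are the unique extensions of their labels, so $h\neq h'$. We *reserve* $h'$.

In either case let $x_\alpha$ be the unique extension of $h$ to $B_\alpha$. By Lemma 6(b) it is inequivalent to $f_\alpha$ and $g_\alpha$. Choose a countable closed $S_\alpha\subset\alpha$ such that $B_{S_\alpha}$ contains flags for these three states. Their restrictions to $B_{S_\alpha}$ are pure, extend uniquely to $B_\alpha$, and are mutually inequivalent. Since $B_{S_\alpha}\cong A$, Lemma 4 provides a scheme for the restrictions, and this is also a scheme for $(f_\alpha,g_\alpha,x_\alpha)$. Let $B_{\alpha+1}$ be obtained by the corresponding surgery. This completes the recursion. Put $B=B_{\mathfrak c}$.

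(a) The base states remain mutually inequivalent. At successor stages this follows from Theorem 5(a), since $g_\alpha$ is equivalent to none of them. At a limit stage, a unitary conjugating two base states could be approximated to within $1/2$ by a unitary from an earlier stage. This would give two inequivalent pure states of that stage at distance less than $2$, which is impossible.

By Lemma 6(d), it remains to show that every marked state $\chi$ of $B$ is equivalent to a base state. For all large $\alpha$, the restriction of $\chi$ to $B_\alpha$ is marked and extends uniquely to $B$. If $\chi$ is equivalent to no base state, then the same is true of these restrictions. Hence, for $\mathfrak c$ many $\alpha$, the label of $g_\alpha$ is at most the label of $\chi$.

But any one label belongs to $g_\alpha$ for at most two values of $\alpha$. Indeed, after its first occurrence it is never split, it belongs to at most two marked states, and each $g_\alpha$ is equivalent to a base state from stage $\alpha+1$ on. Since fewer than $\mathfrak c$ labels precede that of $\chi$, we have a contradiction.

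(b) $B$ is the union of the algebras $B_T$ with $T$ countable and closed, and any countably many of them lie in another. Apply Lemma 6(e) to each of them.

(d) Since $A$ is separable and not type I, it has a factor representation on a separable space which is not of type I [10]. This has no irreducible subrepresentation. By Lemma 6(c) it extends to a representation $\pi$ of $B$ on the same space, and $\pi$ is faithful because $B$ is simple. If $\kappa\ge2$, Lemma 6(b) applied to a member of $L_0\setminus\{h_0\}$ gives an irrep on a separable space.

The algebra $B$ is generated by $\mathfrak c$ elements. The states $x_\alpha^0$ and $x_\alpha^1$ agree on $B_\alpha$ and differ by $1$ on $r_\alpha$, so $r_\alpha$ has distance at least $1/2$ from $B_\alpha$. Thus the density of $B$ is exactly $\mathfrak c$.

(c) Let $\Theta$ be an automorphism or antiautomorphism of $B$. Closing off countably many times under $\Theta$ and $\Theta^{-1}$ gives a countable closed $T$ with $\Theta(B_T)=B_T$. Let $\theta$ be the restriction of $\Theta$ to $B_T$.

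Suppose $\theta$ is not an inner automorphism. Then $(T,\theta)$ was assigned to some stage $\alpha$. Let $\varphi,\psi,h'$ be the objects chosen at that stage. The label $h'$ is never split, so $\psi$ has a unique extension to $B$, and hence so does $\varphi\circ\theta$. On the other hand, both $x_\alpha^0$ and $x_\alpha^1$ extend $\varphi$, so $\varphi$ has at least two extensions to $B$. This is impossible, because composition with $\Theta$ maps the extensions of $\varphi$ bijectively onto those of $\varphi\circ\theta$.

So $\theta$ is an inner automorphism. As $B_T$ is not commutative, $\Theta$ is not an antiautomorphism. Composing $\Theta$ with an inner automorphism, we may assume that it fixes $A$ pointwise. With $\pi$ as in the proof of (d), the uniqueness in Lemma 6(c) gives $\pi\circ\Theta=\pi$. Since $\pi$ is faithful, $\Theta$ is the identity. ∎

When $\kappa=1$, the algebra $B$ is a counterexample to Naimark's problem, because it is unital and infinite dimensional. Recall that a $C^\ast$-algebra is *locally matricial* if every finite subset can be approximated arbitrarily well from a subalgebra isomorphic to a full matrix algebra.

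**Corollary 9.** *In ZFC there are nuclear counterexamples to Naimark's problem, with only inner automorphisms and not isomorphic to their opposites, of each of the following kinds: locally matricial; a directed union of copies of $\mathcal O_2$; having any prescribed metrizable Choquet simplex as trace space.*

*Proof.* Apply Theorem 8 with $\kappa=1$. Take $A$ to be the CAR algebra, $\mathcal O_2$, or an infinite dimensional simple unital AF algebra with the given trace space [3]. ∎

At densities above $\aleph_1$, being locally matricial is weaker than being an inductive limit of full matrix algebras. At density $\aleph_1$ the two conditions coincide [9]. We do not know whether ZFC alone gives a counterexample with the stronger property, but for $\aleph_1$ generators the answer is exact.

**Corollary 10.** *CH holds if and only if there is a counterexample to Naimark's problem which is generated by $\aleph_1$ elements and is an inductive limit of full matrix algebras.*

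*Proof.* Under CH, the locally matricial algebra of Corollary 9 has density $\aleph_1$, so [9] applies to it. Conversely, every counterexample needs at least $\mathfrak c$ generators [1, Proposition 6]. ∎

## References

[1] C. Akemann and N. Weaver, Consistency of a counterexample to Naimark's problem, *Proc. Natl. Acad. Sci. USA* **101** (2004), 7522–7525.

[2] D. Archey, J. Buck, and N. C. Phillips, Centrally large subalgebras and tracial $\mathcal Z$-absorption, arXiv:1608.05847.

[3] B. Blackadar, Traces on simple AF $C^\ast$-algebras, *J. Funct. Anal.* **38** (1980), 156–168.

[4] B. Blackadar, *Operator Algebras*, Springer-Verlag, 2006.

[5] D. Calderón and I. Farah, Can you take Akemann–Weaver's $\diamondsuit_{\aleph_1}$ away?, *J. Funct. Anal.* **285** (2023), 110017.

[6] J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, and S. White, Classifying $\ast$-homomorphisms I: Unital simple nuclear $C^\ast$-algebras, arXiv:2307.06480.

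[7] J. Cuntz, The $K$-groups for free products of $C^\ast$-algebras, *Proc. Sympos. Pure Math.* **38**, Part 1 (1982), 81–84.

[8] I. Farah and I. Hirshberg, Simple nuclear $C^\ast$-algebras not isomorphic to their opposites, *Proc. Natl. Acad. Sci. USA* **114** (2017), 6244–6249. Lemma numbers refer to arXiv:1612.01170.

[9] I. Farah and T. Katsura, Nonseparable UHF algebras I: Dixmier's problem, *Adv. Math.* **225** (2010), 1399–1430.

[10] J. Glimm, Type I $C^\ast$-algebras, *Ann. of Math.* **73** (1961), 572–612.

[11] E. Guentner, N. Higson, and J. Trout, Equivariant $E$-theory for $C^\ast$-algebras, *Mem. Amer. Math. Soc.* **148** (2000), no. 703.

[12] I. Hirshberg and J. Orovitz, Tracially $\mathcal Z$-absorbing $C^\ast$-algebras, *J. Funct. Anal.* **265** (2013), 765–785.

[13] A. Kishimoto, N. Ozawa, and S. Sakai, Homogeneity of the pure state space of a separable $C^\ast$-algebra, *Canad. Math. Bull.* **46** (2003), 365–372.

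[14] M. A. Naimark, On a problem in the theory of rings with involution, *Uspehi Matem. Nauk* **6** (1951), 160–164 (Russian).

[15] OpenAI, A counterexample to Naimark's problem in ZFC, preprint, September 2026, github.com/openai/math.

[16] I. F. Putnam, The $C^\ast$-algebras associated with minimal homeomorphisms of the Cantor set, *Pacific J. Math.* **136** (1989), 329–353.

[17] M. Rørdam, The stable and the real rank of $\mathcal Z$-absorbing $C^\ast$-algebras, *Internat. J. Math.* **15** (2004), 1065–1084.

[18] M. Rørdam and W. Winter, The Jiang–Su algebra revisited, *J. Reine Angew. Math.* **642** (2010), 129–155.

[19] A. Rosenberg, The number of irreducible representations of simple rings with no minimal ideals, *Amer. J. Math.* **75** (1953), 523–530.

[20] R. Tanaka, A separably representable counterexample to Naimark's problem in ZFC, arXiv:2609.26930.

[21] A. Toms and W. Winter, Strongly self-absorbing $C^\ast$-algebras, *Trans. Amer. Math. Soc.* **359** (2007), 3999–4029.

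[22] A. Vaccaro, Trace spaces of counterexamples to Naimark's problem, *J. Funct. Anal.* **275** (2018), 2794–2816.
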